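# The spectral Turán number of a cycle of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum spectral radius of an $n$-vertex graph with no cycle of length $\ell$, and all extremal graphs, for all $n\ge \ell\ge5$ with $\ell\neq6$. Neither parameter is assumed to be large. With the known results for $\ell=3,4,6$, this settles the problem for all but finitely many pairs $(n,\ell)$. As consequences, we find the exact range $n\ge 3k+3$ in Nikiforov's even cycle conjecture for every $k\geq4$, and we solve his consecutive cycle problem for every $n$, with no $\varepsilon$.

## 1. Introduction

Let $\lambda(G)$ be the adjacency spectral radius of $G$. Let $\operatorname{spex}(n,C_\ell)$ be its maximum over $n$-vertex graphs with no cycle of length exactly $\ell$. The survey of Liu and Ning [11, §5] asks for $\operatorname{spex}(n,C_\ell)$ for all $\ell\in[3,n]$ and calls the problem "wide open".

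Throughout, $k=\lfloor(\ell-1)/2\rfloor$ and $c=\ell-2\in\{2k-1,2k\}$. There are three natural constructions.

* $F$ is the join of one vertex with a disjoint union of $\lfloor (n-1)/c\rfloor$ copies of $K_c$ and a clique on the remaining vertices.
* $S$ is $S_{n,k}=K_k\vee\overline{K}_{n-k}$ if $\ell$ is odd. If $\ell$ is even, it is $S^+_{n,k}$, obtained from $S_{n,k}$ by adding one edge.
* $T=K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$.

Put $\mathcal E=\{F,S\}$ for even $\ell$ and $\mathcal E=\{F,S,T\}$ for odd $\ell$. All members of $\mathcal E$ are $C_\ell$-free.

### Previous results

* **Short cycles.** The extremal graph is $T$ for $\ell=3$ and $F$ for $\ell=4$ (Nikiforov [13], Zhai and Wang [21]). For $\ell=6$ and large $n$ it is $S$ (Zhai and Lin [20]).
* **Even cycles.** Nikiforov [15] conjectured that $S^+_{n,k}$ is extremal for $C_{2k+2}$ when $n$ is large. Cioabă, Desai and Tait [2] proved this, and Li and Ning [10] asked how large $n$ must be. The best result, by Kuang, Liu, Sun, Wang and Zeng [8], covers sufficiently large $k$ and $n\ge Ck$, with an unspecified constant $C$.
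* **Odd and consecutive cycles.** Answering a question of Nikiforov [14], Ning and Zhai [16] used the regularity lemma to show that $\lambda(G)>\lambda(T)$ forces all cycle lengths up to $(\frac{3-\sqrt5}{2}-\varepsilon)n$ when $n\ge n_0(\varepsilon)$. This determines $\operatorname{spex}(n,C_\ell)$ for odd $\ell$ in that range.
* **Very long cycles.** The graph $F$ is extremal for $\ell=n$ (Fiedler and Nikiforov [3]) and in a range $n-\ell=O(\sqrt n)$ (Li and Ning [9]).

### New results

**Theorem 1.** *Let $n\ge\ell\ge5$ and $\ell\ne6$. Every $n$-vertex $C_\ell$-free graph of maximum spectral radius belongs to $\mathcal E$. Hence*
$$\operatorname{spex}(n,C_\ell)=\max_{G\in\mathcal E}\lambda(G).$$

The only pairs $(n,\ell)$ left open are those with $\ell=6$ and $n$ below the constant threshold of [20].

**Corollary 2.** *Let $k\ge4$ and $n\ge 2k+2$. The unique extremal graph for $C_{2k+2}$ is $S^+_{n,k}$ if $n\ge3k+3$, and $K_1\vee(K_{2k}\cup K_{n-2k-1})$ if $n\le 3k+2$.*

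**Corollary 3.** *For every $n$, an $n$-vertex graph with $\lambda(G)>\sqrt{\lfloor n^2/4\rfloor}$ contains $C_\ell$ for all $3\le\ell\le\frac{3-\sqrt5}{2}n$.*

### Method

We start from the key idea of Liu, Broersma and Wang's paper on spiders [12], which builds on [5, 15]. With $M$ the adjacency matrix, they examine $M^2-(k-1)M-k(n-k)I$ at one vertex $u$. This turns the spectral hypothesis into a density statement about the graph $L$ of edges of $G-u$ that meet $N(u)$. They then find paths in $L$ that end in $N(u)$.

We weight this count by the Perron vector, as is also done in [2, 8], and peel off vertices of low degree. If nothing remains, the count is sharp. Otherwise dense pieces remain, and the main new step is a dichotomy for each small dense piece. Either its block has no long cycle, so Kopylov's structure theorem applies, or the block has enough vertices at distance at least three from $u$ to pay for the surplus of the piece.

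## 2. Tools

We use the following classical results. Here $H$ has $h\ge3$ vertices and minimum degree $\delta$.

* **Dirac, Ore.** If $\delta\ge h/2$, then $H$ is Hamiltonian. If the ends of a Hamilton path have degree sum at least $h$, then $H$ is Hamiltonian.
* **Ore [17].** If $\delta\ge(h+1)/2$, any two vertices are joined by a Hamilton path.
* **Williamson [19].** If $\delta\ge(h+2)/2$, any two vertices are joined by a path with $j$ vertices, for each $3\le j\le h$.
* **Pósa [18].** If $\delta\ge(h+e)/2$, every linear forest in $H$ with $e$ edges lies in a Hamilton cycle.
* **Chvátal [1].** If $H$ is not Hamiltonian and has degrees $d_1\le\dots\le d_h$, then $d_i\le i$ and $d_{h-i}\le h-i-1$ for some $i<h/2$.
* **Kopylov [7]; see [4, Theorem 5.1].** Let $\Gamma$ be a 2-connected graph on at least $\ell\geq5$ vertices that is edge-maximal without cycles of length at least $\ell$. Suppose that its largest subgraph of minimum degree at least $k+1$ is nonempty. Then this subgraph is a clique of some order $h$ with $k+2\le h\le\ell-2$. Moreover, the other vertices can be deleted one at a time, each having degree at most $\ell-h$ when deleted.

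Put $\epsilon(z)=2k/(z-1)$ if $\ell$ is even and $\epsilon(z)=0$ if $\ell$ is odd. The eigenvalue equations show that $\lambda(S)$ is the root $z\ge k$ of
$$z(z-k+1)-\epsilon(z)=k(n-k).\tag{1}$$
The left side is strictly increasing for $z\geq k\geq 2$.

## 3. Paths and cycles of exact length

In Lemmas 4 and 5, $k\ge2$ and the vertex set is partitioned into $A$ and an independent set $B$. An *$A$-path* is a path with both ends in $A$. An *$AA$-edge* is an edge inside $A$.

**Lemma 4.** *Suppose a Hamiltonian graph has $N$ vertices, $|B|\le k-1$, and each vertex of $B$ has degree at least $k+1$. Then for each $m\in\{N-1,N\}$, every vertex starts an $m$-vertex path that ends in $A$.*

*Proof.* Follow a Hamilton cycle from the given vertex to get $y_1\dots y_m$. If $y_m\in B$, it has at least $k$ neighbours $y_i$ on this path. The paths $y_1\dots y_iy_my_{m-1}\dots y_{i+1}$ have distinct last vertices, so one of them ends in $A$. ∎

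The case $p=2k+1$ of the next lemma appears in [8, §2.2], with a different proof. We need both parities.

**Lemma 5.** *Let $p\in\{2k,2k+1\}$. Let $Q$ be a connected graph with at least $p$ vertices and at least one $AA$-edge. Suppose all degrees are at least $k$ on $A$ and at least $k+1$ on $B$. Then $Q$ has an $A$-path with exactly $p$ vertices.*

*Proof.* Suppose not, and put $N=p-1\le2k$. Call an $A$-path *good* if it contains an $AA$-edge.

*Step 1: there is a good path with $N$ vertices.* A good path with more than $p$ vertices can be shortened at one end, by one or two vertices, so that it stays good. It therefore suffices to find one with at least $N$ vertices.

Let $P$ be a longest path containing an $AA$-edge, and let $\beta$ of its ends lie in $B$. If $|P|\ge2k+\beta$, delete those ends and we are done. Otherwise $V(P)$ spans a cycle, because the ends have all their neighbours on $P$ and have degree sum at least $2k+\beta$.

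More than half of $V(P)$ lies in $A$. This is clear if $\beta=0$. If $\beta\ge1$, it holds because $|A\cap P|\ge k+1$ and $|P|\le2k+1$. So the cycle contains an $AA$-edge. By connectivity and the maximality of $P$, the cycle spans $Q$. Delete from it a vertex of $B$, or any vertex if $B=\emptyset$.

*Step 2: the vertices of some such path span a cycle.* Choose a good path $P=v_1\dots v_N$ whose first $AA$-edge is as early as possible. A neighbour of $v_1$ or $v_N$ outside $P$ must lie in $B$. Also:

$(*)$ Every $w\in B\setminus P$ has a neighbour $w'\in A\setminus P$.

Indeed, otherwise $w$ has two consecutive neighbours on $P$ and can be inserted.

Suppose $v_N$ has a neighbour $w\notin P$. The path $v_2\dots v_Nww'$ has $p$ vertices, so $v_2\in B$. Then $v_3\dots v_Nww'$ contradicts the choice of $P$. So all neighbours of $v_N$ lie on $P$. If the same holds for $v_1$, or if $v_1v_N$ is an edge, then $V(P)$ spans a cycle.

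In the remaining case, $(*)$ shows that no path in $Q[V(P)]$ with $N-1$ vertices starts at $v_1$ and ends in $A$. The vertex $v_N$ has at least $k-1$ neighbours $v_i$ with $2\le i\le N-2$. For each of them, the path $v_1\dots v_iv_Nv_{N-1}\dots v_{i+2}$ shows that $v_{i+2}\in B$. But at most $k-2$ of $v_4,\dots,v_{N-1}$ lie in $B$, a contradiction.

*Step 3.* No vertex of $B\cap P$ has a neighbour outside $P$, since starting at that neighbour and going round the cycle would give an $A$-path with $p$ vertices. Also $|B\cap P|\le k-1$. So Lemma 4 applies to $Q[V(P)]$.

Some $w\notin P$ has a neighbour $y\in P$. If $w\in A$, prepend $w$ to an $N$-vertex path from $y$ given by Lemma 4. If $w\in B$, prepend $w'w$ to such a path with $N-1$ vertices. Either way we get an $A$-path with $p$ vertices. ∎

An *ear* of a subgraph $H$ is a path of length at least two whose ends are distinct vertices of $H$ and whose inner vertices are outside $H$. Its *size* is its number of inner vertices.

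**Lemma 6.** *Let $\Gamma$ be a 2-connected $C_\ell$-free graph with a cycle longer than $\ell$. Let $H$ be an induced subgraph with $h=\ell-s$ vertices, where $s\ge2$ and $\delta(H)\ge\ell/2$. Then no ear of $H$ has size in $[s,\ell-3]$, and some ear has size at least $\ell-2$.*

*Proof.* The first assertion follows from Williamson's theorem. Suppose for a contradiction that all ears have size less than $s$. As $h\ge\ell/2+1$, we have $s\le\ell/2-1$ and $h\ge s+2$.

Let $Z$ be a cycle longer than $\ell$. If $Z$ meets $H$ in at most one vertex, then 2-connectivity gives an ear containing at least half the edges of $Z$. Its size is at least $s$, which is excluded. So $Z$ splits into ears and edges of $H$.

We claim that some of these ears form a linear forest and have total size at least $s$. If $Z$ uses an edge of $H$, take all of them. Otherwise $Z$ consists of $j\ge2$ ears. Discard a smallest one, of size $g$. The others have total size $i\ge(j-1)g\ge g+j-2$. Hence $\ell\le i+g+j\le2i+2$, and $i\ge s$.

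Take a minimal such family. Let it now have $e\ge2$ ears, total size $s+d$, and smallest size $g$. Minimality gives $d\le g-1$ and $(e-1)g\le s-1$. Therefore
$$d+e\le g+e-1\le(e-1)g+1\le s.$$
If $d>0$, then $g\ge2$, and $d+2e\le g+2e-1\le(e-1)g+3\le h$. So we can delete $d$ vertices of $H$ that are not ends of these ears. The resulting graph $H'$ satisfies
$$2\delta(H')\ge h+s-2d\ge|H'|+e.$$

For each ear, join its ends in $H'$ if they are not already adjacent. By Pósa's theorem, some Hamilton cycle contains these $e$ edges. Replacing them by the ears gives a cycle in $\Gamma$ of length $(h-d)+(s+d)=\ell$, a contradiction. ∎

## 4. Proof of Theorem 1

### 4.1 Set-up

Let $G$ be extremal, put $\lambda=\lambda(G)$, and suppose that $G\notin\mathcal E$. The graph $G$ is connected, since adding bridges creates no cycle. Let $x$ be its positive Perron vector, with largest entry $x_u=1$. Put
$$U=V(G)\setminus\{u\},\qquad A=N(u),\qquad B=U\setminus A.$$
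Then $G-u$ has no $A$-path with $\ell-1$ vertices. We use the following standard fact.

**Moving edges.** Let $\emptyset\neq W\subseteq B$. For each $w\in W$, replace one edge at $w$ by $uw$. Then the spectral radius strictly increases. Indeed, the Rayleigh quotient of $x$ does not decrease, and the eigenvalue equation for $\lambda$ now fails at $u$.

It follows that no $v\ne u$ is a cut vertex. Otherwise take a component of $G-v$ that avoids $u$ and reattach it at $u$, which preserves cycle lengths. So for each component $C$ of $G-u$, the graph $\Gamma_C=G[C\cup\{u\}]$ is 2-connected or a single edge.

Put $\mu=\lambda-k+1$ and $\Delta=k(k-1)-\epsilon(\lambda)$. Comparing $G$ with $F$, $S$ and $T$ gives
$$\lambda>c,\qquad \lambda\mu\ge k(n-1)-\Delta,\qquad\text{and }\ \lambda^2\ge\lfloor n^2/4\rfloor\ \text{ if $\ell$ is odd}.\tag{2}$$
In particular $\Delta>0$ and $|A|\ge\lambda>k$.

For $R\subseteq U$, write $x(R)=\sum_{v\in R}x_v$ and $f(R)=x(A\cap R)$. Put $r=\lambda/(n-1)$, and call $R$ *light* if $f(R)<r|R|$. Since $f(U)=\lambda=r|U|$, **it suffices to partition $U$ into light sets.**

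**Claim 1.** *If $n\ge2c+2$, then $\lambda(\lambda-c+1)>n-1$. For all $n$, we have $\lambda(\lambda-c+2)>n-1$.*

*Proof.* Put $N=n-1$. If $N\le2c$, the second assertion follows from $\lambda>c$. So let $N\ge2c+1$, and suppose that $\lambda(\lambda-c+1)\le N$. For a contradiction it suffices to show that $\lambda\ge c+1$ and $\lambda>N/2$. For odd $\ell$, both follow from (2).

For even $\ell$ we have $k\ge3$. Subtracting our supposition from the second inequality in (2) gives
$$\lambda-\frac2{\lambda-1}\ge\Big(1-\frac1k\Big)(N-k).$$
As $N\ge4k+1$, the right side exceeds $N/2$. It is also at least $3k-2-\frac1k\ge2k+1-\frac1k$, so $\lambda\ge2k+1$. ∎

### 4.2 The local graph and its cores

Let $L$ be the graph on $U$ consisting of the edges of $G-u$ that meet $A$. Call a set *closed* if it is a union of components of $L$. For $R\subseteq U$, define
$$\Psi(R)=|A\cap R|+\sum_{w\in R}|N(w)\cap A\cap R|\,x_w-(k-1)f(R)-k|R|.$$
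This is additive over disjoint sets with no $L$-edges between them. For closed $R$, summing the eigenvalue equations over $A\cap R$ gives
$$\Psi(R)=\mu f(R)-k|R|.\tag{3}$$

**Claim 2.** *Let $R\neq\emptyset$ be closed with $\Psi(R)\le-\Delta$. Then $R$ is light, unless $R=U$, $\Psi(R)=-\Delta$ and $\lambda=\lambda(S)$.*

*Proof.* By (2) and (3),
$$\mu f(R)\le k|R|-\Delta\le\Big(k-\frac\Delta{n-1}\Big)|R|\le\mu r|R|.$$
Equality throughout requires the three stated conditions. ∎

Let $v\in R$ have degree $d$ in $L[R]$. Call $v$ *removable* if $v\in A$ and $d\le k-1$, or if $v\in B$ and $d\le k$. Since all entries of $x$ are at most 1,
$$\Psi(R)-\Psi(R-v)\le\begin{cases}(d-k+1)(1+x_v)&\text{if }v\in A,\\ d-k&\text{if }v\in B.\end{cases}\tag{4}$$
So deleting a removable vertex does not decrease $\Psi$.

Starting from $U$, delete removable vertices for as long as possible. The remaining set does not depend on the order of deletion. The vertex sets of the components of the remaining subgraph of $L$ are the *cores*. Each core $Q$ has at least $k+1$ vertices in $A$. Hence
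$$H_Q=G[Q\cup\{u\}]\quad\text{satisfies}\quad\delta(H_Q)\ge k+1\ge\ell/2.$$

**Claim 3.** *A nonempty closed set $R$ containing no core is light.*

*Proof.* Put $a=|A\cap R|$ and $b=|B\cap R|$.

First let $a\le k-1$, so that $R\ne U$. The eigenvalue equations give $\lambda f(R)\le a+ab+(a-1)f(R)$, so $\mu f(R)\le a(b+1)$. If $b\ge k-1$, then
$$\Psi(R)+k(k-1)\le(a-k)(b+1-k)\le0,$$
and Claim 2 applies. If $b\le k-2$, then $2ab\le(k-2)a+(k-1)b$, so $\mu f(R)\le k|R|/2$. As $\mu r\ge k(n-k)/(n-1)>k/2$, the set $R$ is light.

Now let $a\ge k$. Delete removable vertices until the remaining set $R'$ has exactly $k$ vertices in $A$. Then
$$\Psi(R)\le\Psi(R')\le k+k|B\cap R'|-k|R'|=-k(k-1).$$
By Claim 2 we are done, unless $\ell=2k+1$, $R=U$, and equality holds at every step.

In that case $A\cap R'$ is a clique completely joined to $B\cap R'$, and each deleted vertex had the largest permitted degree. Let $L^*$ be $L$ together with $u$ and its edges. Then $L^*$ is built from $K_k$ by adding vertices one at a time, each with exactly $k$ earlier neighbours.

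The first $2k+1$ vertices span a non-Hamiltonian graph with minimum degree at least $k$ and degree sum $3k^2+k$. By Chvátal's theorem, $k+1$ of them have degree $k$. So the other $k$ have degree $2k$, and this graph is $S_{2k+1,k}$.

In $S_{j,k}$ with $j\ge2k+1$, any two vertices that are not both in the $k$-clique are joined by a path with $2k$ vertices. So, inductively, each later vertex is attached exactly to that clique. Thus $L^*=S_{n,k}$. Since $|A|>k$, the vertex $u$ is in the clique. Then $B=\emptyset$ and $G=L^*=S$, a contradiction. ∎

Call a core *large*, *full* or *small* according as its order is greater than, equal to or less than $c$. For odd $\ell$, call a component of $L$ *plain* if it meets $A$ and has no $AA$-edge. For even $\ell$, no component is called plain.

**Claim 4.** *Every large core lies in a plain component, and every plain component is light.*

*Proof.* Let $Q$ be a large core. By Lemma 5 with $p=\ell-1$, it has no $AA$-edge, so $L[Q]$ is bipartite. The degree conditions then give greedily an $A$-path with $2k+1$ vertices. Hence $\ell$ is odd.

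Also greedily, every vertex of $Q$ starts a path with $2k$ vertices in $L[Q]$. Suppose the component containing $Q$ has an $AA$-edge. Start with this edge, follow a shortest path to $Q$, and continue inside $Q$. This gives a path $v_1\dots v_{2k+1}$ in $L$ with $v_1,v_2\in A$. One of $v_{2k},v_{2k+1}$ is in $A$, which yields an $A$-path with $2k=\ell-1$ vertices. So the component is plain.

Let $R$ be a plain component with $a$ vertices in $A$, $b$ vertices in $B$, and $m=a+b$. Then
$$\lambda f(R)\le a(b+1)\le\lfloor(m+1)^2/4\rfloor.$$
The sequence $\lfloor(m+1)^2/4\rfloor/m$ is nondecreasing, and strictly increasing for $m\ge2$. By (2), $R$ is light unless $m=n-1$ and equality holds throughout. In that case $G\supseteq T$ and $\lambda=\lambda(T)$, so $G=T$, a contradiction. ∎

For a full core $Q$, let $W_Q$ be the set of vertices of $U\setminus Q$ with a $G$-neighbour in $Q$. Put $Q^+=Q\cup W_Q$.

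**Claim 5.** *The sets $Q^+$ are closed, light and pairwise disjoint. They are also disjoint from the plain components.*

*Proof.* The graph $H_Q$ has $\ell-1$ vertices and is Hamilton-connected by Ore's theorem. So each vertex outside it has at most one neighbour in it. In particular $W_Q\subseteq B$.

Suppose $n\le2c+1$. Moving the edges between $Q$ and $W_Q$ to $u$ produces a subgraph of $F$. By extremality, $W_Q=\emptyset$ and $G=F$, a contradiction. Hence $n\ge2c+2$.

Summing the eigenvalue equations over $Q$ gives $\lambda x(Q)\le c+(c-1)x(Q)+|W_Q|$. By Claim 1,
$$f(Q^+)\le x(Q)\le\frac{|Q^+|}{\lambda-c+1}<r|Q^+|.$$

The graph $L[Q]$ is Hamiltonian by Dirac's theorem, and $|B\cap Q|\le c-k-1\le k-1$. By Lemma 4, each vertex of $Q$ starts a path in $L[Q]$ with $c-1$ vertices that ends in $A$. So no vertex of $W_Q$ has a neighbour in $A\setminus Q$, as this would give an $A$-path with $c+1=\ell-1$ vertices. Thus $Q^+$ is closed.

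Since $|B\cap Q|\le k-1$, every vertex of $Q$ has a neighbour in $A\cap Q$. So $Q$ contains an $AA$-edge, and $Q^+$ contains no plain component. It also follows that $W_Q\cap Q'=\emptyset$ for every other full core $Q'$.

Finally, suppose $z\in W_Q\cap W_{Q'}$, with neighbours $y_1\in Q$ and $y'\in Q'$. Then $y'\in B$, so $c\ge k+2\ge4$. Take a path $v_1v_2y'$ with $v_1,v_2\in A\cap Q'$, and a Hamilton path $y_1\dots y_c$ of $L[Q]$. One of
$$v_1v_2y'zy_1\dots y_{c-3},\qquad v_2y'zy_1\dots y_{c-2}$$
is an $A$-path with $\ell-1$ vertices, a contradiction. ∎

It remains to partition each component $C$ of $G-u$ into light sets.

### 4.3 Blocks with a long cycle

Suppose $\Gamma_C$ has a cycle longer than $\ell$. Remove from $C$ the plain components and the sets $Q^+$ belonging to full cores. The remainder $R$ is closed, and all its cores are small. By Claims 3–5, it suffices to prove that $R$ is light when it contains a core. In that case $k+1\le c-1$, so $\ell\neq5$ and therefore $k\ge3$.

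Let $Q\subseteq R$ be a core with $a$ vertices in $A$, $b$ vertices in $B$, and $q=a+b$. Using $f(Q)\le a$, we get
$$\Psi(Q)\le a+ab+(a-k)a-kq=(a-k)(q+1-k)-k(k-1).\tag{5}$$
Here $1\le a-k\le k-1$ and $q+1-k\le k$, and the last inequality is strict when $\ell$ is odd. In particular, every core in $R$ has $\Psi\le0$. Fix one such core $Q$.

**Claim 6.** *At least $a-k$ vertices of $B\cap R$ are isolated in $L$.*

*Proof.* Put $s=\ell-1-q$, so that $2\le s\le k$. Put
$$J=s+a-k=\ell-1-k-b.$$
Apply Lemma 6 to $H_Q$ in $\Gamma_C$. Among the ears of size at least $s$, choose a shortest one, $z_0z_1\dots z_iz_{i+1}$, oriented so that $z_0\ne u$. Then $i\ge\ell-2$. We first note:

$(**)$ No ear from $z_0$ to $u$ has size in $[s,J+2]$.

Indeed, $J+2\le\ell-2-b$, so Lemma 6 covers every case except $b=0$ and size $\ell-2$. In that case $z_0\in A$, and the edge $z_0u$ would close a $C_\ell$.

By $(**)$, the vertices $z_s,\dots,z_J$ lie in $B$. Let $s<j\le J$, and suppose that $z_j$ has a neighbour $v\in A$. There are three cases.

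* If $v\in Q\setminus\{z_0\}$, then $z_0\dots z_jv$ is an ear of size $j\in[s,\ell-3]$. This contradicts Lemma 6.
* If $v=z_\alpha$ with $0\le\alpha<j$, then $\alpha<s$, so $\alpha\le j-2$. The chord $z_\alpha z_j$ gives a shorter ear, of size at least $i-j+1\ge\ell-1-J\ge k\ge s$. This contradicts the choice of the ear.
* Otherwise $z_0\dots z_jvu$ is an ear of size $j+1$. This contradicts $(**)$.

So the $a-k$ vertices $z_{s+1},\dots,z_J$ are isolated in $L$. In particular they lie in no plain component.

It remains to show that they avoid $(Q')^+$ for each full core $Q'$. Suppose not, and let $z_j$ be the first vertex of the ear in $(Q')^+$. Then $1\le j\le J$ and $z_j\in W_{Q'}$. Extend $z_0\dots z_j$ by a Hamilton path of $L[Q']$. As $J+2\le c$, the vertices at distances $J+1$ and $J+2$ from $z_0$ along this path exist, and they are adjacent in $L[Q']$. One of them is in $A$, which contradicts $(**)$. ∎

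Each vertex given by Claim 6 contributes $-k$ to $\Psi(R)$. Set these vertices aside and reduce the rest of $R$ to its cores. By (4) and (5),
$$\Psi(R)\le\Psi(Q)-k(a-k)\le-k(k-1).$$
The last inequality is strict for odd $\ell$, and $\epsilon(\lambda)>0$ for even $\ell$. So $\Psi(R)<-\Delta$ in both cases, and $R$ is light by Claim 2.

### 4.4 Blocks with no long cycle

Suppose now that $\Gamma_C$ has no cycle of length at least $\ell$. By extremality, it is edge-maximal with this property. We show that $C$ is light. Put $m=|C|$.

If $m\le c-1$, then $\lambda x(C)\le m+(m-1)x(C)$. So $f(C)\le m/(\lambda-c+2)<rm$ by Claim 1. If $m=c$, then $\Gamma_C$ is complete, so $C=C^+$ is a full core and Claim 5 applies. Assume from now on that $m\ge c+1$.

**Claim 7.** $C\subseteq A$.

*Proof.* Otherwise some $v\in A\cap C$ has a neighbour in $B$. Replace every edge $vw$ with $w\in B$ by $uw$; this is the operation of Kelmans [6]. It increases the spectral radius. So it suffices to convert each cycle $Z$ that uses a new edge into a cycle of $\Gamma_C$ that is at least as long.

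If $Z$ uses two new edges, interchange $u$ and $v$. If it uses one new edge $uw$ and avoids $v$, replace $uw$ by $uvw$. Otherwise write $Z=uw\dots v'v\dots u$. Then $v'\in A$, and we replace the edges $uw,v'v$ by $vw,v'u$. ∎

By Claim 3 we may assume that $C$ contains a core. Kopylov's theorem then gives an integer $t\geq1$ and a clique $K\subseteq C$ of order $\kappa=c-t\ge k+1$. The vertices of $C\setminus K$ can be deleted from $G[C]$ one at a time, each with at most $t$ remaining neighbours. In particular, each has at most $t$ neighbours in $K$.

Put $X=x(K)$, $Y=x(C\setminus K)$ and $f=X+Y=f(C)$. Summing the eigenvalue equations over $C$ and over $K$ gives
$$\lambda f=m+\sum_{vw\in E(G[C])}(x_v+x_w)\le m+(\kappa-1)X+tY+t(m-\kappa),\tag{6}$$
$$(\lambda-\kappa+1)X\le\kappa+tY.\tag{7}$$
Put $j=k-1-t\ge0$ and $g=\kappa-1-t$. Then $g=2j+1$ for even $\ell$. For odd $\ell$ we have $g=2j$ and $j\ge1$. By (3) and (6),
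$$\Psi(C)\le-jm-t\kappa+(g-j)X-jY.\tag{8}$$

**Case $j=0$.** Here $\ell$ is even, $t=k-1$ and $\kappa=k+1$. Since $Y\le\lambda-X$, inequality (7) gives $X\le k-1+2k/(\lambda-1)$. So (8) gives $\Psi(C)\le-\Delta$.

By Claim 2, $C$ is light unless $C=U$, $\lambda=\lambda(S)$, and (6) is an equality. In that case $u$ is adjacent to all other vertices, and the first deleted vertex has $k-1$ neighbours $w\in C$ with $x_w=1$. Since $(\lambda+1)x_w=x(N[w])$, each such $w$ is also adjacent to all other vertices. As $G$ contains $K_{k+2}$, it follows that $G\supseteq S^+_{n,k}$. Hence $G=S$, a contradiction.

**Case $j\ge1$.** Write $m=c+1+d$ with $d\ge0$. Then $Y\le m-\kappa=t+1+d$. So $Y'=tY/(t+1)$ satisfies $Y'\le Y$ and $Y'\le t+d$. Since $\lambda>c$, inequality (7) gives
$$X<1+\frac g{t+1}+Y'\le j+\frac32+Y'.$$
As $0<g-j\le j+1$, we obtain
$$(g-j)X-jY<(g-j)\Big(j+\frac32\Big)+t+d.$$
Substituting $m=2t+g+2+d$, $\kappa=t+g+1$ and $k=t+j+1$ gives
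$$jm+t\kappa=k(k-1)+j(g-j)+j+tg+jd.$$
Therefore (8) yields
$$\Psi(C)+k(k-1)<\frac32(g-j)-j-t(g-1)-(j-1)d\le\frac{g-5j+2}2\le0,$$
where we used $t\ge1$, $j\ge1$ and $g\le2j+1$. So $C$ is light by Claim 2.

We have partitioned $U$ into light sets. This contradiction proves Theorem 1. ∎

## 5. Proofs of the corollaries

Summing the eigenvalue equations of $F$ over all vertices except the central one gives
$$\lambda(F)\big(\lambda(F)-c+1\big)\le n-1.\tag{9}$$

**Proof of Corollary 2.** By Theorem 1 it suffices to compare $\lambda(F)$ with $\sigma=\lambda(S^+_{n,k})$. Write $\sigma=2k+\theta$ and $n=3k+2+i$. Equation (1) becomes
$$\theta(3k+1+\theta)=ki+\frac{2k}{\sigma-1}.\tag{10}$$
If $i<0$, then $\theta<0$, so $\sigma<2k<\lambda(F)$. If $i\ge1$, then $\theta\ge\min\{1,ki/(3k+2)\}\ge\min\{1,2i/7\}$.

For $0\le i\le2$ we have $F=K_1\vee(K_{2k}\cup K_{k+1+i})$. So $\lambda(F)$ is the root $z>2k-1$ of
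$$z=\frac{2k}{z-2k+1}+\frac{k+1+i}{z-k-i}.$$
Hence $\sigma-\lambda(F)$ has the same sign as
$$\Big(\theta+\frac{2k\theta}{1+\theta}\Big)-\frac{k+1+i}{k-i+\theta}.$$

* If $i=0$, then $0<\theta<\frac{2k}{(2k-1)(3k+1)}<\frac1{2k+1}$. The bracket is below 1 and the last fraction is above 1.
* If $i=1$, the bracket is at least $\frac27+\frac{16}9>2$ and the last fraction is below 2.
* If $i=2$, the bracket is at least $\frac47+\frac{32}{11}>3$ and the last fraction is below 3.

Finally, if $i\ge3$, then $\theta\ge6/7$. By (10) and $k\ge4$,
$$\sigma(\sigma-2k+1)-(n-1)>\theta\Big(2k-2-\frac1k\Big)+\theta^2\Big(1-\frac1k\Big)-k-1>0.$$
So $\sigma>\lambda(F)$ by (9). ∎

**Proof of Corollary 3.** Put $\tau=\sqrt{\lfloor n^2/4\rfloor}$. The case $\ell=3$ is the spectral Mantel theorem [13]. For $\ell=4$ and $\ell=6$ we have $n\ge11$ and $n\ge16$ respectively. Nikiforov's bound $\lambda^2\le2k(n-1)$ for $C_{2k+2}$-free graphs ([15]; see [8, §2.1]) then suffices.

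For the other lengths, $n\ge14$, $\tau>(n-1)/2\ge\ell$, and $k\le\frac{3-\sqrt5}4n$. Hence
$$\tau(\tau-k+1)-k(n-k)\ge\Big(\frac{n^2}4-\frac{3kn}2+k^2\Big)+\frac n2-\frac14\ge\frac n2-\frac14>\epsilon(\tau).$$
So $\tau>\lambda(S)$ by (1). Also $\tau(\tau-c+1)\ge3\tau>n-1$, so $\tau>\lambda(F)$ by (9). Theorem 1 now gives $\operatorname{spex}(n,C_\ell)\le\tau$. ∎
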